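# Infrasolv orbifolds and collapse: a proof by harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Tuschmann characterized closed infrasolv manifolds and orbifolds, up to diffeomorphism, by bounded curvature collapse to flat orbifolds. We give a direct proof of this result and of their Seifert fibering theorem. It does not use the Gromov–Ruh theorem, Fukaya's fibration theorem, or the rigidity theorems for Seifert and infrasolv spaces. Harmonic functions along the collapsing fibres produce a tower of affine bundles, and averaging identifies this tower with a model. When the limit has mirrors, the original statements need a correction. We give a counterexample and prove the statements in exactly the cases where they are true.

## 1. Introduction

### Definitions

An *orbifold* is a quotient $M=X/\pi$, where $X$ is a simply connected manifold and $\pi$ acts effectively, properly discontinuously and cocompactly. It is *aspherical* if $X$ is contractible. It is *infrasolv* if $X$ is a simply connected solvable Lie group $S$ and $\pi\le S\rtimes K$, with $K\le \operatorname{Aut}(S)$ compact. It has *mirrors* if some element of $\pi$ fixes a hypersurface pointwise without being the identity.

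A *$\pi$-space* is a connected manifold on which $\pi$ acts through a properly discontinuous cocompact group. Its *kernel* is the kernel of the action. An equivariant map $W'\to W$ of $\pi$-spaces is *Seifert* if it is a principal bundle for a simply connected nilpotent group $N\le\operatorname{Diff}(W')$ that is normalized by $\pi$ and meets the image of $\pi$ in a lattice. For $W'=X$ this is a Seifert fibering with infranil fibre in the sense of [BT, KLR]. A *step* is a Seifert map with $N$ abelian. A *tower* is a composite of steps.

A *collapse* is a sequence $M_i=X_i/\pi_i$ of Riemannian $n$-orbifolds, with uniformly bounded sectional curvature, converging in the Gromov–Hausdorff sense to a Riemannian $k$-orbifold $O=Y/\Theta$. It is a collapse *of $M$* if all $M_i$ are diffeomorphic to $M$.

### A necessary correction

Let $\mathbb Z$ act on $S^2\times\mathbb R$ by rotation through $2\pi/i$ combined with translation by $i^{-2}$. The quotients are diffeomorphic to $S^2\times S^1$ and have curvature in $[0,1]$. In them the orbits of $SO(2)\times\mathbb R$ have diameter $O(1/i)$. So they converge to an interval, which is the flat orbifold $\mathbb R/D_\infty$. But $S^2\times S^1$ is not aspherical.

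Thus Theorems 1.1 and 1.3 and Corollary 1.4 of [BT] are false if convergence means only convergence of metric spaces. The gap is in [BT, Proposition 3.1], which asserts that convergence lifts to finite manifold covers.

The convergence must respect the orbifold charts. Let $h_i:M_i\to O$ be $\varepsilon_i$-Gromov–Hausdorff approximations with $\varepsilon_i\to0$, regarded as maps on $X_i$. Let $p:Y\to O$ be the projection. A *linear chart* at $x\in X_i$ is a map $\kappa=\exp_y\circ A$, where $A:T_xX_i\to T_yY$ is a linear Riemannian submersion. Put
$$e_i(r)=\sup_x\ \inf_\kappa\ \sup_{|v|\le r} d\big(h_i(\exp_xv),\,p\kappa(v)\big).$$
The collapse is *tame* if the $h_i$ can be chosen so that $\limsup_i e_i(r)=o(r)$ as $r\to0$.

Tameness is automatic if $O$ has no mirrors (Lemma 2). It therefore also holds whenever finite covers of the $M_i$ converge equivariantly to a manifold cover of $O$, which is the situation actually treated in [BT].

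### Results

**Theorem A.** *Let $M_i\to O$ be a tame collapse with $O$ aspherical. For large $i$ there are an epimorphism $\pi_i\to\Theta$ and a Seifert map $X_i\to Y$. In particular, $M_i$ is aspherical.*

**Theorem B.** *Every infrasolv orbifold has a canonical Seifert fibering over a flat orbifold, and collapses tamely to it.*

**Theorem C.** *If $M_i\to O$ is a tame collapse and $O$ is infrasolv, then for large $i$ the orbifold $M_i$ is diffeomorphic to an infrasolv orbifold.*

**Corollary D.** *A closed manifold or orbifold is diffeomorphic to an infrasolv one if and only if it collapses tamely to a flat orbifold.*

These are Theorems 1.1–1.3 and Corollary 1.4 of [BT], corrected. The appendix shows that every collapse of an aspherical orbifold is tame. So the correction excludes no case in which the original conclusions hold. The proofs of A–D do not use the appendix.

### Previous work and what is new

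The case where $O$ is a point is the almost flat manifold theorem of Gromov and Ruh [Gr, Ru]. Tuschmann [Tu] treated the characterization up to homeomorphism. The only proof of the smooth version that I know is that of [BT]. It rests on four inputs:

- Fukaya's equivariant fibration theorem with affine structure group [Fu], which builds on [Gr, Ru];
- the equivariant convergence theory of [FY];
- existence and rigidity of Seifert fiberings [KLR];
- Baues's theory of algebraic hulls and smooth rigidity [Ba].

Rong [Ro] later gave a shorter proof of the almost flat theorem, by smoothing the metric and gluing local torus actions. Wang [Wa] recently reconstructed the collapsing fibrations using approximate groups. Both works concern only the first input.

The proof below cites none of the four. Its new ingredient is Proposition 5, which iterates *fibrewise* Albanese maps. These maps are canonical once their periods are chosen. Hence equivariance and the affine structure group come for free. We need no smoothing of metrics, gluing of group actions, commutator estimates or Margulis lemma.

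Several ideas are borrowed, and are proved here in the form needed. Rescaling fibres by their diameter appears in [Ro]. The counting argument for nilpotency appears in [KPT, Ro]. Albanese maps were used to fibre manifolds in [Ya]. The mollification in §3 follows [CFG], and Lemma 2(b) is a form of the generalized Bieberbach theorem of [FY]. The averaging in §5 goes back to Conner and Raymond (see [KLR]). The hull in §6 is the syndetic hull of [FG], and the rescaling in §7 is that of [Gr, Fu, Tu].

### Classical tools

Besides comparison geometry, elliptic theory and basic Lie theory, we use the following.

1. On a complete $n$-manifold with $|\sec|\le1$, harmonic functions satisfy $|\nabla du|\le C(n)\sup|du|$. This is the Schauder estimate in harmonic coordinates [JK] on a tangent ball.
2. If $X/\pi$ has diameter $D$, then $\pi$ is generated by the elements moving a given point at most $3D$. By Toponogov's theorem, $\pi$ has a generating set whose size is bounded in terms of $n$, $D$ and a lower curvature bound (Gromov's short basis).
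3. The theorems of Bieberbach on crystallographic groups and of Malcev on nilpotent lattices [Ra]. In particular, a discrete Zariski dense subgroup of a unipotent group is cocompact.
4. A lattice in a connected solvable Lie group meets the nilradical in a lattice (Mostow; [Ra, 3.5]). If $\pi\le S\rtimes K$ is discrete and $S$ is connected and solvable, the closure of the image of $\pi$ in $K$ has solvable identity component (Auslander; [Ra, 8.24]).
5. A virtually polycyclic group embeds in some $GL_d(\mathbb Z)$ (Auslander–Swan; [Se, Ch. 5]).
6. In a Lie group with finitely many components, maximal compact subgroups exist, meet every component, and remain maximal modulo a closed connected normal subgroup [Ho, Ch. XV].

We also use a pigeonhole principle.

**(P)** If the words of length at most $P$ in a symmetric generating set carry a point to at most $P$ points, then its whole orbit has at most $P$ points.

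In §§2–4 we pass to subsequences freely and usually omit the index $i$. Positive constants $C,c$ are independent of $i$.

## 2. Euclidean limits

Suppose the curvatures of the $X_i$ tend to zero. By Rauch comparison, the metrics $\exp_x^*g$ converge to the Euclidean metric on bounded sets. Path lifting then gives:

**(E)** If $\exp_xv=\exp_{x'}w$ with $v,w$ bounded, then on any fixed ball $\exp_{x'}=\exp_x\circ\,\tau$, where $\tau(w)=v$. The map $\tau$ is an isometry of the pulled-back metrics, so it is $o(1)$-close to a Euclidean isometry.

**Lemma 1.** *Suppose the curvatures tend to zero and $(X_i/\pi_i,x_i)$ converges to $Z$. Then the maps $T_{x_i}X_i\to X_i/\pi_i$ subconverge to a map $\sigma:\mathbb R^n\to Z$. It induces an isometry $\mathbb R^n/G\to Z$, where $G$ is the group of all isometries preserving $\sigma$.*

*Proof.* A limit $\sigma$ exists by Arzelà–Ascoli, and is onto and 1-Lipschitz. Given $v,w$, choose $\gamma\in\pi$ minimizing $d(\exp_xv,\gamma\exp_xw)$. Lift a shortest path between these points to $T_xX$, starting at $v$. Apply (E) to its endpoint, with $x'=\gamma x$. The maps $\tau\circ d\gamma$ subconverge to some $g\in G$ with $|v-gw|\le d(\sigma v,\sigma w)$. ∎

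Now rescale $Y$ by factors tending to infinity, and use normal coordinates at any points $y_i$. The limit is $\mathbb R^k$. By cocompactness we may assume that the $y_i$ converge in $Y$. The elements of $\Theta$ with bounded rescaled displacement then lie in one point stabilizer. Along a subsequence they converge bijectively to a finite group $\Omega$ of Euclidean isometries. If $O$ has no mirrors, $\Omega$ has no reflections.

Suppose a collapse is not tame. Then along a subsequence there are scales $r_i\to0$ with $\varepsilon_i/r_i\to0$, and points $x_i$ at which every linear chart has error at least $cr_i$ on the $r_i$-ball. Rescale by $1/r_i$. Lemma 1 gives a *bad blow-up*: a map $\sigma:\mathbb R^n\to\mathbb R^k/\Omega$ that does not lift to an affine Riemannian submersion $\mathbb R^n\to\mathbb R^k$.

**Lemma 2.** *(a) A collapse to an orbifold without mirrors is tame.*

*(b) If the curvatures tend to zero and $\operatorname{diam}M_i\le1$, then a subsequence collapses tamely to a flat orbifold.*

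*Proof.* (a) Let $\sigma$ be a bad blow-up, and let $\sigma(x)$ be a regular point. Its tangent cone is the quotient by $G_x$ of the normal space to the orbit $Gx$. This cone is Euclidean, so each of its unit vectors is at distance 2 from another. Hence $G_x$ fixes every normal vector. By the slice theorem, $\sigma$ is a smooth Riemannian submersion over the regular set. Let $a$ be a local lift of $\sigma$ to $\mathbb R^k$ near $x$.

The singular set of $\Omega$ has codimension at least two. So for a dense set of unit vectors $u$, the line $a(x)+\mathbb Ru$ avoids it. The horizontal lift of this line is a complete line in $\mathbb R^n$, along which $a$ continues. It is a gradient line of $\langle a,u\rangle$, a function with unit gradient. The Hessian $B$ of this function therefore satisfies $B'+B^2=0$ for all time, which forces $B=0$.

Thus all local lifts over the regular set are affine. Extend one to an affine map $a:\mathbb R^n\to\mathbb R^k$. The preimage of the regular set under $a$ is connected and dense. By continuation, $a$ lifts $\sigma$ there, and hence everywhere. This is a contradiction.

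(b) Here the group $G$ of Lemma 1 is cocompact. Its Lie algebra consists of fields $\xi(x)=Bx+b$. Let $V$ be the space of constant fields among them, and let $\xi^\perp(x)$ be the component of $\xi(x)$ orthogonal to $V$. Since $\xi^\perp=0$ when $B=0$, we have $|\xi^\perp|\le C|B|$ on a compact fundamental set. This inequality is $G$-invariant, so it holds on all of $\mathbb R^n$. Hence $\xi^\perp$ is constant.

The orbits of the identity component $G^0$ are therefore parallel affine subspaces. So $\sigma$ is an orthogonal projection followed by the quotient by a crystallographic group. Every point of $X$ is $\pi$-equivalent to some $\exp_xv$ with $|v|\le1$. By (E), $e_i(r)\to0$ for each $r$. ∎

## 3. A submersion onto the limit

Call a submersion $f$ *controlled* if $|\nabla df|\le C$ and $\frac12|v|\le|df(v)|\le2|v|$ for horizontal vectors $v$.

**Proposition 3.** *For a tame collapse and large $i$, there are an epimorphism $\phi:\pi\to\Theta$ and a controlled $\phi$-equivariant submersion $f:X\to Y$.*

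*Proof.* There are arbitrarily slow sequences $r_i\to0$ with $\varepsilon_i+e_i(3r_i)=o(r_i)$. It suffices to obtain the bound $|\nabla df|\le C/r_i$ for each such sequence. Indeed, if the optimal bounds $C_i$ tended to infinity, we could choose $r_i$ with $C_ir_i\to\infty$.

Rescale $X$ and $Y$ by $1/r_i$. Write $\approx$ for uniform $o(1)$-closeness on bounded sets. Fix errors tending to zero such that every point has a linear chart with at most that error on the 3-ball. Call these charts *good*.

*Lifting.* Let $\kappa,\kappa'$ be good charts at $x$ and $x'=\exp_xv$, where $|v|\le1$. Take $\tau$ from (E) with $\tau(0)=v$. We claim that
$$\kappa\tau\approx\theta\kappa'$$
for exactly one $\theta\in\Theta$, and that for all other $\theta$ the two maps are a definite distance apart on the unit ball.

To see this, first translate $\kappa'$ so that $\kappa'(0)\approx\kappa(v)$. Along any sequence of choices, the two maps subconverge to affine surjections $a,a'$ that agree modulo $\Omega$ on a ball. A ball is not covered by finitely many proper affine subspaces. So $a=\omega a'$ for some $\omega\in\Omega$, and $\omega$ is unique because $a'$ is onto.

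Choose a good chart $\kappa_x$ at each point. The claim attaches an element of $\Theta$ to every short geodesic. The maps $\tau$ compose around small triangles in a tangent ball, so these elements form a cocycle. Since $X$ is simply connected, we can translate the charts so that the cocycle is trivial. A family with this property is unique up to $\approx$ and a single element of $\Theta$. Consequently
$$\kappa_{\gamma x}\circ d\gamma\approx\phi(\gamma)\kappa_x$$
defines a homomorphism $\phi:\pi\to\Theta$.

The map $\tilde h(x)=\kappa_x(0)$ satisfies $\tilde h\circ\exp_x\approx\kappa_x$. Make it constant on small Borel pieces of a fundamental domain and extend equivariantly. This changes it by $o(1)$, and makes it measurable and equivariant almost everywhere.

*Smoothing.* Let $\tilde d$ and $dw$ be the pulled-back distance and volume on a large ball in $T_xX$. Fix a bump function $\chi\ge0$ supported in $(-1,1)$, with $\chi(0)>0$. Define $f(\exp_xv)$ as the centre of mass, that is, the unique $y$ near $\kappa_x(v)$ with
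$$\int\chi\big(\tilde d(v,w)^2\big)\,\exp_y^{-1}\big(\tilde h(\exp_xw)\big)\,dw=0 .$$
By (E), $f$ is well defined and equivariant.

By Hessian comparison, the integral has bounded first and second covariant derivatives in $(v,y)$. Its $y$-derivative is close to a fixed negative multiple of the identity. The implicit function theorem shows that $f$ is smooth and $|\nabla df|\le C$. Symmetric averaging fixes linear maps, so $f\circ\exp_x\approx\kappa_x$. Together with the second derivative bound, this shows that $df_x$ is $o(1)$-close to a Riemannian submersion.

*Surjectivity.* Return to the original scale. The map $f$ is onto, since paths lift horizontally. Fix $y\in Y$ with trivial stabilizer, and let $\theta\in\Theta$. Choose $x,x'$ over $y,\theta y$. Then $h(x)\approx h(x')$, so $\gamma x\approx x'$ for some $\gamma\in\pi$. Hence $\phi(\gamma)y\approx\theta y$, which forces $\phi(\gamma)=\theta$. ∎

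**Lemma 4.** *Let $f:X\to Y$ be controlled submersions, where the $X$ are complete with bounded curvature and $Y$ is fixed and contractible. Then the fibres have bounded curvature. The fibre $F$ over a fixed point admits a retraction $\rho:X\to F$ commuting with all isometries that preserve $f$. Moreover, $(f,\rho):X\to Y\times F$ is a diffeomorphism whose differential and inverse differential are bounded over each compact subset of $Y$.*

*Proof.* The fibres have bounded second fundamental form, so the Gauss equation bounds their curvature. Define $\rho$ by lifting a fixed smooth contraction of $Y$ horizontally. The horizontal lift operator and its covariant derivative are bounded. Gronwall's inequality, applied forwards and backwards, gives the bounds. ∎

## 4. The tower

**Proposition 5.** *Under the hypotheses of Theorem A, the map $X\to Y$ of Proposition 3 is a tower for large $i$. The group $\Delta_0=\ker\phi$ is finitely generated and virtually nilpotent.*

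*Proof.* Consider an equivariant submersion $f:X\to W$ to a contractible $\pi$-space with kernel $\Delta$. By cocompactness, horizontal lifts exist for all time, so $f$ is a fibre bundle. Its fibres $F$ are therefore connected and simply connected. The group $\Delta$ acts on them cocompactly. It also acts effectively, because an element fixing $F$ pointwise fixes the normal vectors too.

Call $f$ *thin* if the following hold uniformly over all fibres, with their intrinsic metrics.

- **(T1)** $F$ has bounded curvature.
- **(T2)** $\operatorname{diam}(F/\Delta)\to0$.
- **(T3)** There is a smooth $\Delta$-equivariant retraction $\rho_F:X\to F$ with $|d\rho_F|\le C(R)$ on the $R$-neighbourhood of $F$, for each $R$.

**The map $X\to Y$ is thin.** Up to the action of $\pi$, all fibres lie over a fixed compact set. So Lemma 4 gives (T1) and (T3), and shows that the spaces $F/\Delta_0$ are uniformly bi-Lipschitz to each other.

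Suppose their diameters stay above $c$. Over a small regular ball $B\subset O$, the orbifold $M$ is uniformly bi-Lipschitz to $B\times F/\Delta_0$. For small $s$ it then contains at least $cs^{-k-1}$ points at mutual distance at least $s$. The same holds for the limit $O$, contradicting $\dim O=k$. This proves (T2).

Now let $f:X\to W$ be thin, with fibres of dimension $m>0$. We construct a step $W'\to W$ of positive fibre dimension and a thin lift $f':X\to W'$. Put $\delta=\sup_F\operatorname{diam}(F/\Delta)$. Choose a fibre $F_0$ with $\operatorname{diam}(F_0/\Delta)\ge\delta/2$, and a point $x_0\in F_0$.

**1. One integral class.** By Lemma 2(b), $F_0/\Delta$ rescaled by $1/\delta$ collapses tamely to a flat orbifold, which has positive dimension. Apply Proposition 3 and Bieberbach's theorem. We get a subgroup $\Lambda\le\Delta$ of bounded index, a nonzero homomorphism $\alpha_0:\Lambda\to\mathbb Z$, and a $C/\delta$-Lipschitz function on $F_0$ with periods $\alpha_0$. Here $u$ *has periods* $\alpha$ if $u\circ\lambda=u+\alpha(\lambda)$ for all $\lambda\in\Lambda$.

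By tool 2, $\Delta$ has boundedly many subgroups of a given index. Intersecting them, we may assume that $\Lambda$ is normal in $\pi$. We still have $\operatorname{diam}(F/\Lambda)\le C\delta$ for all $F$.

**2. Harmonic functions.** Let $\alpha\in\operatorname{Hom}(\Lambda,\mathbb R)$. By Hodge theory on $F/\Lambda$, each fibre carries a harmonic function $u_\alpha$ with periods $\alpha$, unique up to a constant. Put $\|\alpha\|_F=\sup_F|du_\alpha|$. Tool 1 and (T1) give the first inequality below. The second follows from it because $\operatorname{diam}(F/\Lambda)\to0$.
$$|\nabla du_\alpha|\le C\|\alpha\|_F,\qquad |du_\alpha|\ge\tfrac12\|\alpha\|_F\quad\text{everywhere on }F.\tag{1}$$
In particular, $\dim\operatorname{Hom}(\Lambda,\mathbb R)\le m$.

Harmonic functions minimize energy. So (1) gives $\|\alpha\|_F\le2\sup|du|$ for every $u$ with periods $\alpha$. Hence $\|\alpha_0\|_{F_0}\le C/\delta$. Composing with $\rho_{F_0}$, we also get
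$$\|\alpha\|_F\le C(R)\|\alpha\|_{F_0}\quad\text{if } d(F,F_0)\le R.\tag{2}$$
Since $\|\gamma\alpha\|_{F_0}=\|\alpha\|_{\gamma^{-1}F_0}$, an element $\gamma\in\pi$ moving $x_0$ at most $R$ increases $\|\cdot\|_{F_0}$ by a factor at most $C(R)$.

Let $H$ be the span of the orbit $\pi\alpha_0$. As $\dim H\le m$, it is spanned by the images of $\alpha_0$ under words of length at most $m$ in the short generators of $\pi$. So $H$ has a basis of integral classes $\alpha_j$ with
$$\|\alpha_j\|_{F_0}\le C/\delta.\tag{3}$$
Evaluation maps $\Lambda$ onto a lattice in $V=H^*$. Call its kernel $\Lambda'$.

**3. The next step.** For $w\in W$, let $\mathcal H_w$ be the space of harmonic functions on $f^{-1}(w)$ with periods in $H$. These spaces form a smooth vector bundle, because solutions of elliptic equations depend smoothly on parameters. Define
$$W'_w=\{\ell\in\mathcal H_w^*:\ell(1)=1\},\qquad f'(x)=\text{evaluation at }x .$$
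Then $W'\to W$ is a principal $V$-bundle. The group $\pi$ acts on it naturally, normalizing $V$, and $f'$ is equivariant. The subgroup $\Lambda$ acts through its lattice in $V$, so $\pi/\Lambda'$ acts properly and cocompactly. Thus $W'\to W$ is a step, and $W'$ is contractible. Let $\Delta'$ be its kernel.

For a fibre $F$, give $H$ the Euclidean norm $|du_\alpha(x)|$, where $x$ is any chosen point of $F$. By (1), $f'|_F$ is a controlled submersion onto a Euclidean space. So $f'$ is a submersion. Lemma 4 gives (T1) for its fibres $F'\subset F$, together with retractions $F\to F'$. Composing these with $\rho_F$ gives (T3).

For (T2), we may assume that $F$ is at bounded distance from $F_0$. Suppose $x,x'\in F'$ and $d_F(\lambda x,x')<c\delta$, with $\lambda\in\Lambda$ and $c$ small. By (2) and (3),
$$|\alpha_j(\lambda)|=|u_{\alpha_j}(\lambda x)-u_{\alpha_j}(x')|<1\quad\text{for all } j.$$
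So $\lambda\in\Lambda'$, and the retraction gives $d_{F'}(\lambda x,x')\le C\delta$.

Now $F/\Lambda$ is a 2-Lipschitz image of a Euclidean ball of radius $C\delta$. It is therefore covered by boundedly many open sets of diameter less than $c\delta$. Their preimages in the connected space $F'/\Lambda'$ have diameter at most $C\delta$. Hence $\operatorname{diam}(F'/\Delta')\le\operatorname{diam}(F'/\Lambda')\le C\delta$, and $f'$ is thin.

**4. The group $\Delta_0$ acts on $H$ through a finite group.** The group $\Lambda$ is generated by elements moving $x_0$ at most $C\delta$ in $F_0$. So every nonzero integral class has $\|\alpha\|_{F_0}\ge c/\delta$. Hence only boundedly many integral classes have norm at most $C/\delta$.

By (2) and (3), the elements moving $x_0$ at most 1 therefore carry the basis $(\alpha_j)$ to at most $P$ bases, with $P$ independent of $i$. But $\Delta_0$ is generated by elements moving $x_0$ by $o(1)$. So (P) applies for large $i$.

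**Conclusion.** After at most $n$ steps the fibres are points, so $X\to Y$ is a tower. The groups $\Delta\supset\Lambda\Delta'\supset\Delta'$ from the successive steps form a normal series of $\Delta_0$. Its factors are finite groups and lattices, and $\Delta_0$ acts on each factor through a finite group. The subgroup acting trivially on all factors has finite index and is nilpotent. ∎

## 5. Averaging, and the proof of Theorem A

If a discrete group $Q$ acts properly and cocompactly on a manifold, there is a compactly supported smooth function $\psi\ge0$ with $\sum_{q\in Q}q\psi=1$.

**Lemma 6.** *Suppose two towers of $\pi$-spaces over the same base have the same length and commensurable kernels at each level. Then they are equivariantly diffeomorphic over the base.*

*Proof.* By induction, it suffices to treat two steps $W_1,W_2\to W$, with groups $V_1,V_2$. Divide $\pi$ by the intersection of the kernels of $W_1$ and $W_2$, so that both kernels are finite.

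Let $A$ be the normal subgroup of elements that act through $V_1$ on $W_1$ and through $V_2$ on $W_2$. It has finite index in the kernel of $W$. It embeds in $V_1\times V_2$, so it is torsion-free. Hence it is a lattice in each $V_j$. This identifies both $V_j$ equivariantly with $V=A\otimes\mathbb R$.

The $V$-equivariant bijections between corresponding fibres form an affine bundle over $W$. The group $Q=\pi/A$ acts on it by affine bundle maps. For any smooth section $s$, the affine combination $\sum_q(q\psi)(qs)$ is an invariant section. This is the required diffeomorphism. ∎

We build model towers using the following elementary observation.

**(Q)** Let a Lie group $E$ act properly on $Z$, and let $\pi\le E$ be discrete. If $L\lhd E$ is closed and $\pi\cap L$ is cocompact in $L$, then $\pi/(\pi\cap L)$ acts properly on $Z/L$.

*Proof of Theorem A.* Let $\Delta_0\supset\dots\supset\Delta_s=1$ be the kernels of the tower in Proposition 5. Choose a torsion-free nilpotent characteristic subgroup $\Gamma$ of finite index in $\Delta_0$, with Malcev completion $N$. The Lie group
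$$E=(N\rtimes\pi)/\{(\gamma^{-1},\gamma):\gamma\in\Gamma\}$$
contains $N$ and $\pi$, with $N\cap\pi=\Gamma$. The group $Q=E/N=\pi/\Gamma$ acts properly on $Y$.

Regard each $q\in Q$ as a coset in $E$. We need smooth maps $c_q:Y\to q$ with
$$c_{qq'}(y)=c_q(q'y)\,c_{q'}(y).$$
The pairs $(q,c)$ with $c:Y\to q$ smooth, multiplied by this rule, form an extension of $Q$ by $C^\infty(Y,N)$. We must split it.

The lower central series of $N$ filters the kernel by $Q$-modules $C^\infty(Y,V)$, with $V$ a vector space. These have $H^2=0$: a homogeneous 2-cocycle $z$ is the coboundary of
$$b(q_1,q_2)=\sum_q(q\psi)\,z(q,q_1,q_2).$$
So the extension splits, one layer at a time.

Now $E$ acts properly on $N\times Y$ by
$$e\cdot(n,y)=\big(e\,n\,c_q(y)^{-1},\,qy\big),\qquad q=eN .$$
The projection $N\times Y\to Y$ is a Seifert map of $\pi$-spaces.

Let $N_j\le N$ be the Malcev completion of $\Gamma\cap\Delta_j$. It is normal in $E$. The quotient $N_j/N_{j+1}$ is abelian, because $\Delta_j/\Delta_{j+1}$ is virtually abelian. By (Q), the spaces $(N/N_j)\times Y$ form a tower whose kernels are commensurable with the $\Delta_j$. Lemma 6 identifies $X$ with $N\times Y$ equivariantly over $Y$. ∎

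## 6. Towers over a point are infrasolv

**Proposition 7.** *If $X/\pi$ is an orbifold and $X$ is a tower over a point, then $X/\pi$ is diffeomorphic to an infrasolv orbifold.*

*Proof.* The kernels $\pi=\Delta_0\supset\dots\supset\Delta_s=1$ have finitely generated, virtually abelian factors. So $\pi$ is virtually polycyclic, and by tool 5 we may assume $\pi\le GL_d(\mathbb Z)$.

*A hull.* For $\Gamma\le\pi$, let $H_\Gamma$ be the identity component, in the Lie topology, of its real Zariski closure. This group is solvable, and $\Gamma^0=\Gamma\cap H_\Gamma$ has finite index in $\Gamma$. The commutator group $U_\Gamma$ of $H_\Gamma$ is unipotent. It contains $[\Gamma^0,\Gamma^0]$ as a Zariski dense, hence cocompact, subgroup.

Divide the abelian group $H_\Gamma/U_\Gamma$ by its maximal torus, and take the linear span of the image of $\Gamma^0$. Let $G_\Gamma\le H_\Gamma$ be the preimage of this span. Then $G_\Gamma$ is closed and connected, $\Gamma^0$ is cocompact in it, and $H_\Gamma/G_\Gamma$ is a vector group. Put $G_j=G_{\Delta_j}$ and $G=\pi G_0$. We note three properties.

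- If $\Gamma\le\Gamma'$, then $G_\Gamma\le G_{\Gamma'}$. Indeed, the image of $G_\Gamma$ in the vector group $H_{\Gamma'}/G_{\Gamma'}$ is compact.
- Each $G_j$ is normal in $G$. Its Lie algebra is invariant under $\pi$, hence under the Zariski closure of $\pi$.
- Each $G_j/G_{j+1}$ is abelian. Choose $\Gamma\le\Delta_j^0$ of finite index with $[\Gamma,\Gamma]\le\Delta_{j+1}$. Then $U_{\Delta_j}=G_{[\Gamma,\Gamma]}\le G_{j+1}$.

*The model tower.* The group $G$ has finitely many components. Let $K$ be a maximal compact subgroup, and put $W_j=G/G_jK$. Then $W_0$ is a point and $W_s=G/K$.

The maximal torus of $G_j/G_{j+1}$ is normal in $G/G_{j+1}$. So it lies in the image of $K$ and acts trivially on $W_{j+1}$. The remaining vector group acts properly, hence freely, with quotient $W_j$. By (Q), the $W_j$ form a tower whose kernels are commensurable with the $\Delta_j$. Lemma 6 identifies $X$ equivariantly with $G/K$.

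Finally, choose a $K$-invariant vector complement to the maximal torus of $G_0/U_\pi$. Its preimage $S$ is simply connected, solvable, normal and cocompact in $G$. So $G=S\rtimes K$. Thus $\pi$ acts on $G/K=S$ by affine maps whose linear parts lie in a compact group. ∎

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* Let $\pi\le G=S\rtimes K$, where $K$ is the closure of the image of $\pi$ in $\operatorname{Aut}(S)$. By tool 4, $G^0$ is solvable and $\pi$ meets its nilradical $N$ in a lattice.

The maximal torus of $N$ is normal in $G$. It therefore acts trivially on $S=G/K$, so it is trivial. Thus $N$ is simply connected and acts freely and properly on $S$. The abelian group $G^0/N$ is transitive on the contractible manifold $Y=S/N$. So a $G$-invariant metric $g$ on $S$ induces a Euclidean metric on $Y$. By (Q), the projection $f:S\to Y$ is a Seifert map over a flat orbifold.

This fibering involves no choices. The construction also applies to the group $G$ of Proposition 7, made effective. Its nilradical contains the image of $G_{\operatorname{Fitt}(\pi)}$, so there one obtains the fibering associated in [BT] with the Fitting subgroup.

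For the collapse, let $N=N_1\supset N_2\supset\cdots$ be the lower central series. Let $\mathcal V_j$ be the distribution tangent to the $N_j$-orbits, and put $\mathcal V_0=TS$. Define $g_t$ by multiplying lengths in $\mathcal V_j\cap\mathcal V_{j+1}^\perp$ by $t^j$.

Take a local $N$-invariant $g$-orthonormal frame $e_a$ adapted to this splitting, with weights $w_a$. Its structure functions $c_{ab}^l$ are functions on $Y$, and vanish unless $w_l\ge w_a+w_b$. The $g_t$-orthonormal frame $t^{-w_a}e_a$ has structure functions
$$t^{\,w_l-w_a-w_b}c_{ab}^l .$$
These functions and their derivatives along the frame are bounded as $t\to0$. By Koszul's formula, the curvature of $g_t$ and $\nabla df$ are bounded.

The map $f$ remains a Riemannian submersion, and its fibres in $S/\pi$ have diameter $O(t)$. So $(S/\pi,g_t)$ collapses to $Y/\pi$. The linear charts $\exp_{f(x)}\circ\, df_x$ have error $O(r^2)$, so the collapse is tame. ∎

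*Proof of Theorem C.* Apply Theorem B to $O=Y/\Theta$. The lattice $\Theta\cap N$ meets each term $N_j$ of the lower central series in a lattice. So the spaces $Y/N_j$ form a tower from $Y$ to a Euclidean space. By Bieberbach's theorem, the map from that space to a point is one more step.

By Proposition 5, $X\to Y$ is also a tower. Hence $X$ is a tower over a point, and Proposition 7 applies. ∎

Corollary D follows from Theorems B and C, since flat orbifolds are infrasolv.

## Appendix. The correction loses nothing

**Proposition E.** *Every collapse of aspherical orbifolds is tame.*

Consequently, $M$ is diffeomorphic to an infrasolv orbifold if and only if it is aspherical and collapses to a flat orbifold in the purely metric sense.

This supplement uses two further results.

- An isometry between quotients of $\mathbb R^k$ by finite orthogonal groups lifts to $\mathbb R^k$; see [La] or [NT, Theorem B.1].
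- For each $d$ there are $\epsilon>0$ and $m_0$ with the following property [TT, §1.2]. Let $A\ni1$ be a finite symmetric generating set of a group, with $|A^m|\le\epsilon m^{d+1}|A|$ for some $m\ge m_0$. Then the group is virtually nilpotent of Hirsch length at most $d$.

*Proof.* Suppose there is a bad blow-up $\sigma:\mathbb R^n\to\mathbb R^k/\Omega$, and work in the rescaled metrics. At each bad scale the index $i$ can be taken arbitrarily large. Transferring a fine cover from $O$, we may therefore assume that $M$ has an open cover of multiplicity at most $k+1$ by sets of diameter less than $1/2$.

*The orbit over the vertex.* Place the origin of $\mathbb R^k$ at a fixed point of $\Omega$, and let $L=\sigma^{-1}(0)$. Then $|\sigma|=d(\cdot,L)$. Lifting radial rays shows that every shortest segment from $L$ extends to a ray realizing the distance to $L$. So each point outside $L$ is separated from $L$ by a half-space, and $L$ is convex. Being a $G$-orbit, it is an affine subspace. Put $d=\dim L$.

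For $s\in L$, $v\perp L$ and $t>0$ we have $\sigma(s+tv)=t\sigma(s+v)$. Since $\sigma$ is 1-Lipschitz, letting $t\to\infty$ shows that $\sigma(s+v)$ is independent of $s$. Thus $\mathbb R^k/\Omega=L^\perp/G_s$. If $d\ge n-k$, then $G_s$ acts on $L^\perp\cong\mathbb R^k$ through a finite group, and $\sigma$ has an affine lift. Hence $d<n-k$.

*Local groups.* Let $A_x(R)$ be the set of elements of $\pi$ moving $x$ at most $R$, and let $\Gamma_x(R)$ be the group it generates. Choose points $z\in X$ corresponding to a point of $L$. The sets $\exp_z^{-1}(\pi z)$ converge to a copy of $L$. By subdividing segments in $L$, and by covering balls in $L$, we obtain
$$\Gamma_z(R)=\Gamma_z(\eta),\qquad |A_z(m)|\le C(n)\,m^d\,|A_z(1)|$$
for fixed $R,\eta,m$ and large $i$. So $\Gamma_z(1)$ is virtually nilpotent of Hirsch length at most $d$.

The equality above holds for the blow-up at *any* sequence of points $x$, with a suitable $z$ at bounded distance from $x$. Hence $\Gamma_x(3)\le\Gamma_z(\eta)$. Distinct left cosets of $\Gamma_x(1)$ carry $x$ to points more than 1 apart. By volume comparison, $A_z(1)$ meets at most $P$ such cosets, for some constant $P$. Taking $\eta=1/P$ and applying (P) shows that $\Gamma_x(1)$ has finite index in $\Gamma_x(3)$.

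For large $i$ this holds at every $x$. Since $\Gamma_{x'}(1)\le\Gamma_x(3)$ whenever $x'$ is within distance 1 of $x$, all the groups $\Gamma_x(1)$ are commensurable. So they all have rational homological dimension at most $d$.

*A dimension count.* Lift the cover of $M$ to $X$, and let $\mathcal N$ be the nerve of the components of the lifted sets. It has dimension at most $k$. Each simplex stabilizer fixes the simplex pointwise and lies in some $\Gamma_x(1)$. A partition of unity gives an equivariant map $X\to\mathcal N$.

Use rational coefficients twisted by the orientation character. Since $X$ is contractible, the composite
$$\mathbb Q=H_n^\pi(X)\to H_n^\pi(\mathcal N)\to H_n(\pi)$$
is an isomorphism. But $k+d<n$, so the middle group vanishes by the spectral sequence of the skeleton filtration. This is a contradiction. ∎
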